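# Unimodular triangulations of alcoved lattice polytopes: the classification over all root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Postnikov showed that alcoved polytopes of type $A$ have a flag unimodular triangulation. We determine exactly which root systems have the property that all their alcoved lattice polytopes admit unimodular triangulations: those with no component $F_4$, $E_7$ or $E_8$. The new positive cases are $C_n$, $D_n$ and $E_6$. We also show that flagness cannot be achieved in general in any of the families $B$, $C$, $D$. Finally, the Koszul property holds in type $B$ but fails in $C_n$ and $D_n$ for $n\ge4$.

## 1. Introduction

Let $\Phi$ be a reduced crystallographic root system, regarded as a spanning set of linear forms on a real vector space $V$. Its coweight lattice is
$$M=\{x\in V:\alpha(x)\in\mathbb Z\text{ for all }\alpha\in\Phi\}.$$
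An *alcoved polytope* is a nonempty polytope defined by inequalities $\alpha(x)\le c$ with $\alpha\in\Phi$ and $c\in\mathbb Z$. We call it a **$\Phi$-polytope** if its vertices lie in $M$. In type $A$ this condition is automatic. We allow polytopes of any dimension, but all our counterexamples are full-dimensional.

A lattice simplex is *unimodular* if every lattice point of its affine hull is an integer affine combination of its vertices. A triangulation is *flag* if its minimal nonfaces have two elements. A lattice polytope $P$ has the *integer decomposition property* (IDP) if every lattice point of $kP$ is a sum of $k$ lattice points of $P$. A unimodular triangulation implies IDP.

### Previous results

* **Type $A$.** The alcoves form a regular, flag, unimodular triangulation of every alcoved polytope. Lam and Postnikov [LP1, Theorems 2.7 and 3.1] identify it with the sorting and circuit triangulations. See also [BGT].
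* **A finer lattice.** In other types the alcoves do not have their vertices in $M$. For $C_n$ and $D_4$, Lam and Postnikov [LP2, §13] obtain quadratic Gröbner bases after replacing $M$ by the lattice of all alcove vertices. For $C_n$ that lattice contains $M$ with index $2^{n-1}$.
* **Classical types.** Payne [Pay] proved IDP in types $A,B,C,D$ and raised the question of regular unimodular triangulations. He also asserted the Koszul property. Chou, Hering, Payne, Tramel and Whitney [CHPTW, §7] later pointed out that it does not follow from his argument.
* **Type $B$.** Haase, Paffenholz, Piechnik and Santos [HPPS, §3.1] proved that $B_n$-polytopes have regular unimodular triangulations. Failure of IDP for $F_4$ and $E_8$ also goes back to their memoir.

To our knowledge, the existence of unimodular triangulations was open for $C_n$, $D_n$ and $E_6$. For $E_6$ even IDP was open.

### New results

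**Theorem A.** *For a root system $\Phi$ the following are equivalent.*

1. *Every $\Phi$-polytope has a unimodular triangulation.*
2. *Every $\Phi$-polytope has IDP.*
3. *$\Phi$ has no irreducible component of type $F_4$, $E_7$ or $E_8$.*

The substance of this theorem is the construction in types $C$ and $D$ (Section 3) and in type $E_6$ (Section 4). The second theorem concerns the quadratic features of the type $A$ triangulation.

**Theorem B.**

1. *The Ehrhart ring of every $B_n$-polytope is Koszul, over any field.*
2. *For all sufficiently large $n$, some $B_n$-polytope has no flag lattice triangulation, and its toric ideal has no quadratic Gröbner basis.*
3. *For every $n\ge4$, some $D_n$-polytope, which is also a $C_n$-polytope, has no flag lattice triangulation, and its toric ideal is not generated by quadrics. In particular it is not Koszul.*

Thus the Koszul assertion of [Pay, Theorem 1.1] is true in type $B$ and false in types $C$ and $D$.

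We do not prove that regular unimodular triangulations exist in types $C$, $D$ and $E_6$. That part of Payne's question remains open.

## 2. Preliminaries

The *carrier* of a point in a simplicial complex is the simplex containing it in its relative interior. If $\sigma$ is unimodular, and an affine function that is integral on lattice points vanishes on $\sigma$ and equals $1$ at a lattice point $u$, then the cone from $u$ over $\sigma$ is unimodular.

Fix a total order on the lattice points. The *pulling triangulation* of a lattice polytope is the cone from its first vertex over the pulling triangulations of the facets not containing that vertex. It restricts to the pulling triangulation of each face. So pulling refines any complex of lattice polytopes to a simplicial complex.

An *order polytope* is a subset of $[0,1]^m$ defined by inequalities $z_i\le z_j$. Its vertices are $0/1$ vectors, and every defining inequality has slack $0$ or $1$ at every vertex. By induction on faces, all its pulling triangulations are unimodular.

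We also use the following standard observation.

**Lemma 1.** *If a lattice simplex $\sigma$ of dimension $d$ is not unimodular, then there are a positive integer $k\le(d+1)/2$ and a point of $\sigma\cap\frac1kM$ whose carrier face is not unimodular.*

*Proof.* Let $v_i$ be the vertices. Take a lattice point of $\operatorname{aff}\sigma$ whose barycentric coordinates are not all integers, and reduce them modulo $1$. This gives $\lambda_i\in[0,1)$, not all zero, with $\sum\lambda_iv_i\in M$ and $k=\sum\lambda_i\in\mathbb Z$. Replacing each nonzero $\lambda_i$ by $1-\lambda_i$ if necessary, we get $k\le(d+1)/2$. The point $\frac1k\sum\lambda_iv_i$ is as required. ∎

## 3. Types C and D

We have $D_n\subset C_n$, with the same coweight lattice, so it suffices to treat $C_n$. After scaling by $2$, the lattice is
$$\Lambda=(2\mathbb Z)^n\cup(2\mathbb Z+1)^n.$$
We call the points of these two cosets *even* and *odd*. The polytope $P$ has its vertices in $\Lambda$ and is defined by inequalities
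$$\pm x_i\le b\quad(b\in\mathbb Z),\qquad \pm x_i\pm x_j\le b\quad(i\ne j,\ b\in2\mathbb Z).\tag{1}$$

The type $B$ method of [HPPS] cuts by a cubical grid and then pulls. Here there are two grids, even and odd, and cutting by either can create vertices outside $\Lambda$. We use each grid on part of $P$ and connect the two parts by joins.

### 3.1. The two grids

For $v\in\mathbb Z^n$, let $O(v)$ and $E(v)$ be the sets of indices of its odd and its even coordinates. Define the cubes
$$C^-(v)=v+[-1,1]^{O(v)},\qquad C^+(v)=v+[-1,1]^{E(v)}.$$
The $C^-(v)$ are the cells of the cubical grid with even vertices. The $C^+(v)$ are the cells of the grid with odd vertices. For $u,v\in\mathbb Z^n$, write $u\preceq v$ if $u\in C^-(v)$, or equivalently $v\in C^+(u)$. This is the face poset of the even grid.

The chains of this poset form the barycentric subdivision $\Delta$ of the even grid. Up to even translations and signed permutations, every maximal simplex of $\Delta$ is $\{0\le x_1\le\dots\le x_n\le1\}$. No hyperplane from (1) meets the interior of this simplex. Hence $P$ and all the polytopes
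$$P^\pm(v)=P\cap C^\pm(v)$$
are subcomplexes of $\Delta$.

Put $Z=P\cap\mathbb Z^n$. A linear form from (1) is *tight* at $v\in Z$ if its inequality is an equality at $v$. By parity, the support of a tight form lies in $O(v)$ or in $E(v)$.

Call $v\in Z$ **lower** if some $s\in\{0,\pm1\}^n$ with support exactly $O(v)$ is annihilated by all forms tight at $v$. Define **upper** in the same way, with $E(v)$ in place of $O(v)$. Translation by $(1,\dots,1)$ preserves the shape of (1), reverses $\preceq$, and exchanges the two notions.

**Lemma 2.** *Let $v\in Z$.*

* (a) *If the smallest face of $P$ containing $v$ has an even vertex, then $v$ is lower. If it has an odd vertex, then $v$ is upper. In particular, $v$ is lower or upper.*
* (b) *If $v$ is lower, so is every $u\in Z$ with $u\preceq v$.*
* (c) *If $v$ is lower, then $P^-(v)$ is isomorphic to an order polytope with respect to the lattice of even points. If $v$ is upper, the same holds for $P^+(v)$ and the odd points.*

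*Proof.* By symmetry it suffices to treat lower points.

(a) Let $p$ be an even vertex of that face. Every form tight at $v$ annihilates $p-v$, and $p_i-v_i\ne0$ for $i\in O(v)$. Put $s_i=\operatorname{sign}(p_i-v_i)$ on $O(v)$ and $s_i=0$ elsewhere. A relation $\pm y_i\pm y_j=0$ is preserved by taking signs. So every tight form annihilates $s$.

(b) We have $O(u)\subseteq O(v)$, and $u$ agrees with $v$ on $O(u)$. A form tight at $u$ and supported in $O(u)$ is therefore tight at $v$. The restriction of $s$ to $O(u)$ shows that $u$ is lower.

(c) Write points of $C^-(v)$ as $v+y$. An inequality that is not tight at $v$ has slack at least $1$ there, and slack at least $2$ if it involves two indices of $O(v)$. So it holds on all of $C^-(v)$. Tight inequalities supported in $E(v)$ also hold on all of $C^-(v)$.

The remaining forms are tight, supported in $O(v)$, and annihilate $s$. In the coordinates $z_i=(1+s_iy_i)/2$, $i\in O(v)$, their inequalities read $z_i\le z_j$. These coordinates identify $C^-(v)$ with the unit cube, and the even points of its affine hull with the integer points. ∎

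### 3.2. The triangulation

Let $L$ be the set of lower points of $Z$ that are not odd, and let $U=Z\setminus L$. By Lemma 2(b), $L$ is a down-set of $Z$, so $U$ is an up-set. Even points are trivially lower and odd points are trivially upper. With Lemma 2(a) this gives:

* every $u\in L$ is lower and has an even coordinate;
* every $v\in U$ is upper and has an odd coordinate.

The polytopes $P^-(u)$, $u\in L$, meet in common faces, because the cubes $C^-(u)$ do. Their pulling triangulations form a simplicial complex $\mathcal T^-$ whose simplices are unimodular for the lattice of even points. In the same way, the $P^+(v)$, $v\in U$, give a complex $\mathcal T^+$ that is unimodular for the odd points.

Identify simplices with their vertex sets. Let $\mathcal T$ consist of $\mathcal T^-$, $\mathcal T^+$, and all unions $\sigma\cup\tau$ with $\sigma\in\mathcal T^-$ and $\tau\in\mathcal T^+$ such that
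$$\sigma\subseteq P^-(u)\quad\text{and}\quad\tau\subseteq P^+(v)\qquad\text{for some }u\in L,\ v\in U,\ u\prec v.\tag{2}$$

**Theorem 3.** *$\mathcal T$ is a triangulation of $P$, and it is unimodular with respect to $\Lambda$.*

*Proof.* The family $\mathcal T$ is closed under taking subsets, and its vertices lie in $P$. To see that it triangulates $P$, it suffices to show that each $x\in P$ has exactly one expression as a convex combination whose support belongs to $\mathcal T$. This implies both affine independence and proper intersection.

*Existence.* The carrier of $x$ in $\Delta$ is a chain in $Z$. It consists of an initial part in $L$ and a final part in $U$. Suppose both parts are nonempty. Let $u$ be the top of the first and $v$ the bottom of the second. Grouping terms gives
$$x=(1-t)y+tz,\qquad y\in P^-(u),\quad z\in P^+(v).\tag{3}$$
Expand $y$ in $\mathcal T^-$ and $z$ in $\mathcal T^+$. The resulting support satisfies (2). If one part of the chain is empty, expand $x$ in $\mathcal T^-$ or $\mathcal T^+$ alone.

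*Uniqueness.* Given an expression supported on a member of $\mathcal T$, group its even and its odd vertices. This gives (3) with $u\in L$, $v\in U$ and $u\prec v$, where one of the two terms may be absent.

The $\Delta$-carrier of $y$ consists of elements $\preceq u$, all in $L$. The $\Delta$-carrier of $z$ consists of elements $\succeq v$, all in $U$. Their union is a chain. Expanding $y$ and $z$ in $\Delta$ therefore gives the barycentric expression of $x$ in $\Delta$. So $x$ determines $t$, $y$ and $z$. The expansions of $y$ in $\mathcal T^-$ and of $z$ in $\mathcal T^+$ are unique.

*Unimodularity.* On a simplex of $\mathcal T^-$ some coordinate is constant and even. All points of $\Lambda$ in its affine hull are then even, so it is unimodular for $\Lambda$. The same argument applies to $\mathcal T^+$.

Now let $\sigma,\tau$ be nonempty and satisfy (2). Suppose that
$$x=\sum_{p\in\sigma}\lambda_pp+\sum_{q\in\tau}\mu_qq\in\Lambda,\qquad \sum\lambda_p=1-t,\quad\sum\mu_q=t.$$
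Choose $i$ with $u_i\ne v_i$. Then $u_i$ is even and $v_i=u_i\pm1$. The $i$-th coordinate equals $u_i$ on $\sigma$ and $v_i$ on $\tau$. Hence $t=\pm(x_i-u_i)$ is an integer.

Fix $p_0\in\sigma$ and $q_0\in\tau$. The vector
$$x-(1-t)p_0-tq_0=\sum\lambda_p(p-p_0)+\sum\mu_q(q-q_0)$$
lies in $\Lambda$ and has $i$-th coordinate $0$, so it is even. The two sums on the right are supported in $O(u)$ and $E(v)$ respectively, and these sets are disjoint. So each sum is an even vector. By unimodularity of $\sigma$ and $\tau$, all $\lambda_p$ with $p\neq p_0$ and all $\mu_q$ with $q\ne q_0$ are integers. Since $t\in\mathbb Z$, so are $\lambda_{p_0}$ and $\mu_{q_0}$. ∎

## 4. Type E₆

**Theorem 4.** *Every $E_6$-polytope has a unimodular triangulation.*

Fix such a polytope $P$ and a defining system of root inequalities. Identify roots with vectors of squared length $2$. A root is *tight* at a point if it, or its negative, is the normal of a defining inequality that is an equality there. We will refine the Delaunay subdivision of $P\cap M$ and test unimodularity with Lemma 1.

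### 4.1. Local geometry

We use standard facts about alcoves; see [Hum, Chapter 4]. The vertices $v$ of an alcove correspond to the nodes of the affine Dynkin diagram and inherit their marks $m(v)$. For $E_6$ the diagram has a central node of mark $3$ and three arms with marks $2,1$. The fundamental alcove has vertices $0$ and $\omega_i/m_i$, where the fundamental coweights $\omega_i$ form a basis of $M$. All alcoves are taken closed.

**(A1)** The vectors $(m(v)v,m(v))$, for $v$ a vertex of a given alcove, form a basis of $M\oplus\mathbb Z$. In particular, $v\in M$ if and only if $m(v)=1$.

**(A2)** The roots that are integral at $v$ form a root system $\Phi_v$, whose diagram is obtained by deleting the node of $v$. All roots tight at $v$ lie in $\Phi_v$, and $M-v$ lies in the coweight lattice of $\Phi_v$. Call $p\in M$ a *neighbour* of $v$ if it is another vertex of an alcove containing $v$. The vectors $p-v$ form the $W(\Phi_v)$-orbits of the fundamental coweights of $\Phi_v$ at the nodes of mark $1$.

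**(A3)** $P$ is a union of faces of alcoves. If $v\in P$, then a neighbour of $v$ lies in $P$ if and only if it satisfies the inequalities that are tight at $v$. Both statements hold because no defining hyperplane meets the interior of an alcove.

**Vertices $q$ of mark 2.** Here $\Phi_q=A_1\times A_5$. Write its roots as $\pm\alpha$ and $\varepsilon_i-\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_6\perp\alpha$, $\sum\varepsilon_i=0$ and $|\varepsilon_i|^2=5/6$. The neighbours of $q$ are $q\pm\alpha/2$ and the points $q\pm\varepsilon_i$. Every lattice point has the form
$$y=q+a\,\alpha/2+\textstyle\sum n_i\varepsilon_i,\qquad a,n_i\in\mathbb Z.\tag{4}$$
When $a=0$, the point (4) lies in $M$ exactly when $\sum n_i$ is odd. Indeed, the points $q\pm\varepsilon_i$ affinely generate all points of odd sum, and $q\notin M$.

**Vertices $r$ of mark 3.** Here $\Phi_r=A_2\times A_2\times A_2$. The set $D(r)$ of neighbours consists of three triples $T_1,T_2,T_3$. They are equilateral triangles centred at $r$, in orthogonal planes.

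The shortest nonzero coweights of $\Phi_r$ are the vectors $\pm(p-r)$ with $p\in D(r)$. Since $3r\in M$ and $r\notin M$, we have $2r-p\notin M$. So $D(r)$ is exactly the set of lattice points nearest to $r$. It is the vertex set of the classical Delaunay cell of $E_6^*$.

If a vertex $q$ of mark $2$ shares an alcove with $r$, then both points $q\pm\alpha/2$ lie in $D(r)$. One is a vertex of that alcove, and the other is its mirror image in the opposite wall, which contains $r$.

**Lemma 5.**

* (a) *Every simplex with vertices in $D(r)$ is unimodular.*
* (b) *A simplex with vertices among the $q\pm\varepsilon_i$ is unimodular if some index $i$ is not used. In particular, this holds if its dimension is at most $4$.*

*Proof.* (a) For an alcove containing $r$, each basis vector in (A1) is a sum of vectors $(p,1)$ with $p\in D(r)$. So $D(r)$ affinely generates $M$. A maximal affinely independent subset of $D(r)$ consists of one whole triple and two points from each of the others. The three triples have equal sums, so this subset affinely generates the two omitted points over $\mathbb Z$.

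(b) Any five of the $\varepsilon_i$ form a basis of $\sum\mathbb Z\varepsilon_i$, and the simplex contains at most one pair $q\pm\varepsilon_i$. After reordering the basis and changing signs, the vertices are among $q-b_1,q+b_1,q+b_2,\dots,q+b_5$, where $b_1,\dots,b_5$ is the basis. These points form an affine basis of the points of odd sum. ∎

Call a vertex $q\in P$ of mark $2$ **blocked** if its root $\alpha$ is tight at $q$. If $q$ is not blocked, then $q\pm\alpha/2\in P$ by (A3).

Let $q$ be blocked. Choose the sign of $\alpha$ so that $a\ge0$ on $P$. Let $G_q$ be the graph on $\{1,\dots,6\}$ with an edge $ij$ whenever $\varepsilon_i-\varepsilon_j$ is tight at $q$. The smallest face of $P$ containing $q$ has a lattice vertex. That vertex has the form (4) with $a=0$, with $n_i$ constant on the components of $G_q$, and with $\sum n_i$ odd. So $G_q$ has a component of odd size, and there are two cases.

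* **$G_q$ has an isolated vertex.** We call $q$ **critical**. By (A3), both points $q\pm\varepsilon_i$ lie in $P$ exactly when $i$ is isolated.
* **$G_q$ has two components of size $3$.** We call $q$ **thin**. Then $q$ lies on an edge of $P$. Moreover, $q$ and any neighbour $p\in P$ lie in a common face of dimension at most $3$. Indeed, if $p=q+\alpha/2$, all edges of $G_q$ stay tight at $p$. If $p=q\pm\varepsilon_i$, then $\alpha$ and the edges of the component not containing $i$ stay tight.

### 4.2. The triangulation

Let $\mathcal D$ be the regular subdivision of $P$ given by the heights $|y|^2$ on $P\cap M$. Its faces are the convex hulls of the sets of minimizers, on $P\cap M$, of the functions $|y|^2+(\text{affine})$. For every $r$ of mark $3$, whether or not $r\in P$, the polytope
$$J(r)=\operatorname{conv}(D(r)\cap P)$$
is empty or a face of $\mathcal D$.

For critical $q$, put
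$$K(q)=\operatorname{conv}\big(P\cap\{q\pm\varepsilon_1,\dots,q\pm\varepsilon_6\}\big).$$
This polytope contains $q$. Let $\widehat K(q)$ be the pyramid over $K(q)$ with apex $q+\alpha/2$ if that point lies in $P$. Otherwise let $\widehat K(q)=K(q)$.

Then $\widehat K(q)$ is a face of $\mathcal D$. To see this, consider
$$|y-q|^2+\frac a3=\frac{a^2}2+\frac a3+\Big|\sum n_i\varepsilon_i\Big|^2.$$
On lattice points with $a\ge0$ this is at least $5/6$, with equality exactly at the points $q\pm\varepsilon_i$ and $q+\alpha/2$.

Order $P\cap M$ so that the three cosets of the root lattice form consecutive blocks. Let $\mathcal T_0$ be the pulling refinement of $\mathcal D$.

**Lemma 6.** *For critical $q$, the polytope $K(q)$ has a unimodular triangulation that agrees with $\mathcal T_0$ on its boundary.*

*Proof.* If $\dim K(q)\le4$, then $\mathcal T_0$ itself works, by Lemma 5(b). Suppose $\dim K(q)=5$, and take $q$ as the origin. Let $u$ be the first of the points $\pm\varepsilon_i$ with $i$ isolated in $G_q$. Triangulate $K(q)$ by coning from $u$ over the facets not containing $u$, each triangulated by $\mathcal T_0$.

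*Unimodularity.* Let $F$ be a facet with $u\notin F$. Since $\pm u\in K(q)$, we have $0\notin F$. So $F$ is defined by $\ell=1$ for a linear form $\ell$ with $\ell\le1$ on $K(q)$. The vertices of $F$ use at least five indices, and $\ell(\varepsilon_i)=\pm1$ for those indices. Since $\sum\varepsilon_i=0$, all six numbers $\ell(\varepsilon_i)$ are odd integers.

Thus $(1-\ell)/2$ is integral on the lattice points of $\operatorname{aff}K(q)$. Also $|\ell(u)|\le1$ and $\ell(u)\ne1$, so $\ell(u)=-1$. The simplices in $F$ are unimodular by Lemma 5(b), and hence so are their cones from $u$.

*Agreement on the boundary.* Let $F$ be a facet containing $u$. We must show that every maximal simplex of $\mathcal T_0|_F$ contains $u$.

Suppose first that the vertices of $F$ omit an index. Then $F$ is an iterated pyramid over the cross-polytope, possibly empty, spanned by its pairs $\pm\varepsilon_i$. The point $u$ is either one of the apexes or the first vertex of that cross-polytope. In both cases it lies in every maximal simplex.

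Suppose instead that all six indices occur. Then $F$ linearly spans a space of dimension $5$, so $0\notin\operatorname{aff}F$, and $F$ is again defined by $\ell=1$. The six values $\ell(\varepsilon_i)=\pm1$ sum to zero. So the vertices of $F$ form two triples,
$$\{\varepsilon_i:i\in I\}\quad\text{and}\quad\{-\varepsilon_j:j\notin I\},\qquad |I|=3.$$
Their only affine dependence says that the two triples have equal sums. Each facet of $F$ omits one point from each triple. Hence every maximal simplex of the pulling triangulation contains the whole triple of the first vertex.

The points $\varepsilon_i$ lie in one coset of the root lattice. The points $-\varepsilon_i$ lie in a different one, because $|2\varepsilon_i|^2=10/3$ is not an integer. Since $u$ precedes $-u$, it lies in the earlier of these cosets. So $u$ belongs to the triple of the first vertex. ∎

For each critical $q$ with $\dim K(q)=5$, replace $\mathcal T_0$ on $K(q)$ by the triangulation of Lemma 6. Extend it to $\widehat K(q)$ by coning. No other face of $\widehat K(q)$ is affected.

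These replacements are compatible with the rest of $\mathcal T_0$. If $P$ lies in the hyperplane $a=0$, then $K(q)$ is a maximal face of $\mathcal D$. Otherwise $q+\alpha/2\in P$ by (A3), and $K(q)$ lies in the boundary of $P$. Then $\widehat K(q)$ is the only face of $\mathcal D$ properly containing $K(q)$.

They are also compatible with each other. Every pair of vertices of $\widehat K(q)$ at squared distance $10/3$ has midpoint $q$. Since $K(q')$ contains such a pair with midpoint $q'$, it is a face of $\widehat K(q)$ only if $q'=q$.

We obtain a triangulation $\mathcal T$ of $P$ refining $\mathcal D$. By Lemmas 5 and 6, it is unimodular on every $J(r)$ and every $\widehat K(q)$. For the latter, note that the apex has $a=1$.

### 4.3. Proof of Theorem 4

Call $x\in P$ *good* if its carrier in $\mathcal T$ is unimodular. All points of the faces $J(r)$ and $\widehat K(q)$ are good.

Let $x\in P\cap\frac1kM$ with $k\le3$. Choose an alcove containing $x$, and let $r$ be its vertex of mark $3$. By (A1), $(kx,k)$ is a nonnegative integer combination of the vectors $(m(v)v,m(v))$. By (A3), the vertices that occur lie in $P$.

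If each vertex that occurs has mark $1$, or has mark $2$ and is not blocked, then $x\in J(r)$ and $x$ is good. We check the remaining cases in order of $k$.

**$k=1$.** No cases remain. By Lemma 1, all simplices of $\mathcal T$ of dimension at most $2$ are unimodular.

**$k=2$.** The remaining case is that $x=q$ is blocked. If $q$ is critical, then $x\in K(q)$. If $q$ is thin, its carrier has dimension at most $1$. So $x$ is good. By Lemma 1, all simplices of $\mathcal T$ of dimension at most $4$ are unimodular.

**$k=3$.** Two cases remain.

* $x=(2q+p)/3$, where $q$ is blocked and $p\in P$ is a neighbour of $q$. If $q$ is critical, then $x\in\widehat K(q)$. If $q$ is thin, then $x$ lies in a face of $P$ of dimension at most $3$.
* $x=r$. If some $A_2$ factor of $\Phi_r$ has no tight root, then the corresponding triple $T_i$ lies in $P$ by (A3), and $x\in J(r)$. Otherwise three independent roots are tight at $x$, so $x$ lies in a face of $P$ of dimension at most $3$.

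In every case $x$ is good. Since $\dim P\le6$, Lemma 1 shows that $\mathcal T$ is unimodular. ∎

## 5. Proof of Theorem A

The implication (1)⇒(2) is standard.

**(3)⇒(1).** A $\Phi$-polytope is a product of polytopes for the irreducible components of $\Phi$. A product of polytopes with unimodular triangulations again has one, by the staircase construction [HPPS, §2].

Types $A$ and $B$ are covered by [LP1] and [HPPS]. Type $G_2$ holds because every lattice polygon has a unimodular triangulation. Types $C$, $D$ and $E_6$ are Theorems 3 and 4.

**(2)⇒(3).** We give one example that works for $F_4$, $E_7$ and $E_8$. Realize the roots, for $n=4,7,8$, as the forms $\pm x_i$ and $\frac12\sum_{i\in B}\pm x_i$, where $B$ runs over the following blocks.

* For $F_4$: the set $1234$ and all its two-element subsets.
* For $E_7$: $1234,\ 1256,\ 3456,\ 1357,\ 2457,\ 2367,\ 1467$.
* For $E_8$: those seven sets and their complements in $\{1,\dots,8\}$.

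Then $M$ consists of the integer vectors with even sum on every block. It contains $(2\mathbb Z)^n$ and $e_1+e_2+e_3+e_4$. Define $P$ by
$$x_4\ge0,\qquad x_1+x_2+x_3+x_4\le4,\qquad x_i+x_4\le x_j+x_k\quad(\{i,j,k\}=\{1,2,3\}),$$
together with $0\le x_l\le2$ for $l>4$. It is the product of $[0,2]^{n-4}$ with the simplex whose vertices are
$$0,\quad(2,2,0,0),\quad(2,0,2,0),\quad(0,2,2,0),\quad(1,1,1,1).$$
So $P$ is a $\Phi$-polytope.

On the face $F$ where $x_4=\dots=x_n=0$, every lattice point has $x_1,x_2,x_3$ even. For $F_4$ use the blocks $14,24,34$, and otherwise use $1467,2457,3456$. Hence the only lattice points of $F$ are its four vertices, with coordinate sums $0$ or $4$. The lattice point $(2,2,2,0,\dots,0)\in2F$ has coordinate sum $6$, so it is not a sum of two of them. Thus $P$ fails IDP.

For reducible $\Phi$, take the product with the parallelepiped spanned by the fundamental coweights of the other components. ∎

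## 6. Proof of Theorem B

In type $B_n$ the lattice is $\mathbb Z^n$ and the roots are $\pm x_i$ and $\pm x_i\pm x_j$.

### 6.1. Type B polytopes are Koszul

Let $P$ be a $B_n$-polytope. Then $2P$ has the form (1) and has only even vertices. By Lemma 2, the unit cubical grid cuts $P$ into lattice polytopes isomorphic to order polytopes. In particular, a hyperplane $x_i=c$ with $c\in\mathbb Z$ cuts $P$ into $B_n$-polytopes.

Let $R(P)$ be the Ehrhart ring over a field $\Bbbk$. It has a monomial basis indexed by the pairs $(z,k)$ with $z\in kP\cap\mathbb Z^n$, graded by $k$.

We induct on the sum of the coordinate widths of $P$. If all widths are at most $1$, then $P$ is isomorphic to an order polytope. This is a type $A$ alcoved polytope, so it is Koszul [BGT].

Otherwise, choose an index $i$ and an integer $c$ strictly between the extreme values of $x_i$ on $P$. Let $R_+$, $R_-$ and $R_0$ be the Ehrhart rings of the two halves and of their common face $x_i=c$. Write $R_\pm=R_0\oplus I_\pm$, where the ideal $I_\pm$ is spanned by the monomials off that face.

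Filter $R(P)$ by the subadditive weight $|z_i-kc|$. The associated graded ring is
$$S=R_0\oplus I_+\oplus I_-,\qquad I_+I_-=0,\qquad S/I_\mp=R_\pm.$$
The graded Betti numbers of $\Bbbk$ can only increase on passing to the associated graded ring. So it suffices to show that $S$ is Koszul.

Write $t_j^A(N)$ for the top degree of $\operatorname{Tor}^A_j(N,\Bbbk)$. By induction, $R_\pm$ is Koszul. An algebra retract of a Koszul algebra has a linear resolution over that algebra [OHH, Proposition 1.4]. Applied to $R_0$, this gives $t_p^{R_\pm}(I_\pm)\le p+1$.

For a graded $R_\pm$-module $N$, the change-of-rings spectral sequence gives
$$t_j^S(N)\le\max_{p+q=j}\big(t_p^{R_\pm}(N)+t_q^S(R_\pm)\big).\tag{5}$$
We claim that $t_q^S(R_\pm)\le q$ for all $q$. This is clear for $q=0$. If it holds for all $q\le j$, then (5) gives
$$t_{j+1}^S(R_\mp)=t_j^S(I_\pm)\le j+1.$$
This proves the claim. Now (5) with $N=\Bbbk$ gives $t_j^S(\Bbbk)\le j$, so $S$ is Koszul. ∎

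### 6.2. A type B polytope with no flag triangulation

We find a local condition on the diagonals of square faces. We then arrange faces so that these conditions contradict each other.

**The local condition.** Let
$$Q=\{x\in\mathbb R^4_{\ge0}:x_i+x_j\le1\text{ for }i\in\{1,2\},\ j\in\{3,4\}\}.$$
It is the convex hull of two unit squares, which are faces of $Q$ and meet at $0$.

Suppose $Q$ is a face of a lattice polytope that has a flag lattice triangulation or a quadratic Gröbner basis. Each unit square face then has a *chosen* diagonal: the one that is an edge of the triangulation, or the one whose monomial is standard.

**Lemma 7.** *At least one of the two squares of $Q$ has its chosen diagonal through $0$.*

*Proof.* For nonempty $I\subseteq\{1,2\}$ and $J\subseteq\{3,4\}$, the segment joining their indicator vectors is an edge of $Q$. It is cut out by $x_i+x_j=1$ for $i\in I$, $j\in J$, with the other coordinates zero. Such a segment is an edge of every lattice triangulation, and its monomial is standard for every term order.

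Suppose the chosen diagonals are $\{e_1,e_2\}$ and $\{e_3,e_4\}$. Then both $\{e_1,e_2,e_3+e_4\}$ and $\{e_3,e_4,e_1+e_2\}$ are triangles of the triangulation, or both give standard monomials. This is impossible, because the two triples have the same sum. ∎

**Realizing prescribed faces.** Let $\Gamma$ be a finite graph whose vertex set $X$ is covered by subsets called *windows*. Two vertices are *close* if they lie in a common window. For a window $W$, put
$$F_W=\{x\in[0,1]^X:\ x_u+x_v\le1\text{ for all edges }uv,\ \ x_u=0\text{ for }u\notin W\}.$$

**Lemma 8.** *Suppose every set of pairwise close vertices induces a bipartite subgraph of $\Gamma$. Then there are a full-dimensional $B_N$-polytope $P$ and a linear map $\varphi:\mathbb R^X\to\mathbb R^N$ that maps each $F_W$ lattice-isomorphically onto a face of $P$.*

*Proof.* A *half-edge at $u$* is a pair consisting of $u$ and an edge containing it. For a half-edge $h$ at $u$, list all half-edges at vertices not close to $u$ as $h_1,\dots,h_{m(h)}$. Introduce the following variables:

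* $x_u$ for each $u\in X$;
* $x_{h,1},\dots,x_{h,m(h)}$ for each half-edge $h$, where we also write $x_{h,0}=x_u$ if $h$ is at $u$;
* one variable $y_{h,h'}=-y_{h',h}$ for each unordered pair of half-edges at vertices that are not close.

Define $P$ by requiring all $x$-variables to lie in $[0,1]$, together with
$$y_{h,h_j}\le x_{h,j-1},\qquad y_{h,h_j}\le x_{h,j}\qquad(1\le j\le m(h)),\tag{6}$$
$$x_{h,m(h)}+x_{\bar h,m(\bar h)}\le1\qquad(h,\bar h\text{ the two halves of an edge}).\tag{7}$$
These are type $B$ inequalities, and they force $|y_{h,h'}|\le1$. They all hold strictly when the $x$-variables equal $1/4$ and the $y$-variables equal $0$.

*Integrality.* Form a graph $H$ whose nodes are the $x$-variables and the symbols $y_{h,h'}$ for ordered pairs, and whose edges are the inequalities (6) and (7). It is a subdivision of $\Gamma$. Each edge of $\Gamma$ becomes a path containing exactly one edge of type (7).

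Let $p\in P$ be nonintegral. The two ends of an edge that is tight at $p$ are both integral or both nonintegral. Let $H_p$ consist of the tight edges with nonintegral ends. If $y_{h,h'}$ meets $H_p$, it equals an $x$-variable in $(0,1)$ and so is positive. Hence $y_{h,h'}$ and $y_{h',h}$ do not both meet $H_p$.

It follows that any cycle of $H_p$ subdivides a cycle of $\Gamma$ whose vertices are pairwise close. So it has an even number of edges of type (7). We can therefore give the nonintegral variables signs $\pm1$ that agree along the edges (6) of $H_p$ and differ along its edges (7). This is compatible with $y_{h',h}=-y_{h,h'}$, since at most one of those two nodes meets $H_p$.

Give the integral variables the value $0$. The resulting nonzero vector is annihilated by every form tight at $p$. Thus $p$ is not a vertex.

*Faces.* Define $\varphi$ by keeping the coordinates $x_u$ and setting $x_{h,j}=x_u$ and $y_{h,h'}=x_u-x_v$, for $h$ at $u$ and $h'$ at $v$. This is a lattice isomorphism onto its image, and $\varphi(F_W)\subseteq P$. Consider the face of $P$ on which:

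* all $x$-variables belonging to vertices outside $W$ vanish;
* both inequalities (6) are equalities whenever $h_j$ is at a vertex outside $W$.

This face contains $\varphi(F_W)$. Conversely, if $u\in W$, every vertex not close to $u$ lies outside $W$. So on this face $x_{h,j}=y_{h,h_j}=x_u$ for all $h$ at $u$. If $h$ and $h'$ are both at vertices outside $W$, then $y_{h,h'}=0$. Hence the face equals $\varphi(F_W)$. ∎

**The graph.** Start with vertices $g_t,f_t$ for $t\in\mathbb Z/24$, and edges
$$g_tg_{t+2},\qquad g_tg_{t+3},\qquad g_tf_{t\pm2},\qquad f_tf_{t+1}.$$
The windows are
$$W_t=\{g_{t-1},g_t,g_{t+1},g_{t+2},f_t,f_{t+1}\}.$$
The graph induced on $W_t$ is the complete bipartite graph between $\{g_{t-1},f_t\}$ and $\{g_{t+2},f_{t+1}\}$, with two pendant edges $g_{t-1}g_{t+1}$ and $g_tg_{t+2}$. It is bipartite.

Form $\Gamma$ by the identifications
$$g_{11}=g_1,\qquad g_{12}=g_0,\qquad g_{13}=g_{-1},\qquad f_{12}=f_0.\tag{8}$$

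We check the hypothesis of Lemma 8. Each of the two glued four-element sets lies in a window, and (8) is an isomorphism between their induced subgraphs. Indices in the two sets are at cyclic distance at least $10$. Indices of close or adjacent vertices are at distance at most $3$.

Take a pairwise close set in $\Gamma$. Since $3+3+3<10$, its unglued members come within distance $3$ of at most one of the two glued sets. Lift its glued members to that set, or to either set if there is none. This lift preserves closeness and the induced subgraph.

Before gluing, the indices of the windows containing a given vertex form an arc of at most four elements. Pairwise intersecting arcs of this size in $\mathbb Z/24$ have a common point. So the lifted set lies in one window, and its induced subgraph is bipartite. The same lifting shows that gluing does not change the graph induced on any $W_t$.

**The contradiction.** Let $P$ be given by Lemma 8, and suppress $\varphi$ from the notation. Identify vertices of $\Gamma$ with unit vectors, and put
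$$z_t=g_t+g_{t+1},\qquad S_t=\operatorname{conv}\{z_{t-1},\ z_t,\ z_{t-1}+f_t,\ z_t+f_t\}.$$
Consider the face of $F_{W_t}$ where the two pendant inequalities are equalities. The coordinates indexed by $g_{t-1},f_t,g_{t+2},f_{t+1}$ identify it with $Q$. Its two squares are $S_t$ and $S_{t+1}$, and their common vertex is $z_t$.

Suppose $P$ has a flag lattice triangulation or a quadratic Gröbner basis. Let $\mathsf A_t$ be the statement that the chosen diagonal of $S_t$ contains $z_{t-1}$, or equivalently that it misses $z_t$. Lemma 7 gives $\mathsf A_t\Rightarrow\mathsf A_{t+1}$ for all $t\in\mathbb Z/24$. So all the $\mathsf A_t$ are equivalent.

But (8) gives $S_{12}=S_0$ and $z_{11}=z_0$. Thus $\mathsf A_{12}$ is the negation of $\mathsf A_0$, a contradiction.

The same faces occur in $P\times[0,1]^{n-N}$, so this proves part 2 for every $n\ge N$. ∎

### 6.3. The Birkhoff polytope is a D₄-polytope

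The Birkhoff polytope appears in [CHPTW, Example 7.2] as a counterexample to the general splitting statement behind Payne's argument. We show that it is itself cut out by a classical root system. Consider
$$A(x)=\begin{pmatrix}x_1-x_2&x_2-x_3&x_3-x_1\\ x_2+x_3&x_4-x_2&-x_3-x_4\\ -x_1-x_3&x_3-x_4&x_1+x_4\end{pmatrix}.$$
Its entries are roots of $D_4$, and its rows and columns sum to zero. The four entries of the upper left $2\times2$ block have determinant $\pm2$ as linear forms, so they are a basis of the root lattice.

Therefore $x\mapsto I+A(x)$ identifies $M$ with the integer matrices whose rows and columns sum to $1$. The entrywise inequalities $I+A(x)\ge0$ define a $D_4$-polytope isomorphic to the polytope of $3\times3$ doubly stochastic matrices.

Its lattice points are the six permutation matrices. Their only affine dependence says that the three even and the three odd ones have equal sums. So the toric ideal is generated by one cubic, and each of the two lattice triangulations has a minimal nonface of size $3$.

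For $n>4$, add the inequalities $0\le x_j-x_1\le1$ for $5\le j\le n$. This gives a $D_n$-polytope isomorphic to the product of the Birkhoff polytope with a unit cube. Quadratic generation and flag triangulations both pass to faces, so this polytope has neither. This proves part 3 and completes the proof of Theorem B. ∎

## References

* **[BGT]** W. Bruns, J. Gubeladze, N. V. Trung, *Normal polytopes, triangulations, and Koszul algebras*, J. Reine Angew. Math. 485 (1997), 123–160.
* **[CHPTW]** J. Chou, M. Hering, S. Payne, R. Tramel, B. Whitney, *Diagonal splittings of toric varieties and unimodularity*, arXiv:1612.09208.
* **[HPPS]** C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos, *Existence of unimodular triangulations — positive results*, Mem. Amer. Math. Soc. 270 (2021), no. 1321; arXiv:1405.1687.
* **[Hum]** J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
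* **[LP1]** T. Lam, A. Postnikov, *Alcoved polytopes I*, Discrete Comput. Geom. 38 (2007), 453–478.
* **[LP2]** T. Lam, A. Postnikov, *Alcoved polytopes II*, Progr. Math. 326 (2018), 253–272; arXiv:1202.4015.
* **[OHH]** H. Ohsugi, J. Herzog, T. Hibi, *Combinatorial pure subrings*, Osaka J. Math. 37 (2000), 745–757.
* **[Pay]** S. Payne, *Lattice polytopes cut out by root systems and the Koszul property*, Adv. Math. 220 (2009), 926–935; arXiv:0805.1252.
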